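\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
{\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}}

\newcommand{\Pbb}{{\mathbb{P}}}
\newcommand{\Pd}{{\check{\mathbb{P}}}}
\newcommand{\Zbb}{{\mathbb{Z}}}
\newcommand{\cE}{{\mathcal{E}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\one}{{\mathbf{1}}}
\newcommand{\csm}{c_{\text{\rm SM}}}

\title[Characteristic classes of projective hypersurfaces]
{A short proof of Aluffi's formula for the characteristic class of a
projective hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Aluffi's formula expressing the
Chern-Schwartz-MacPherson class of an arbitrary projective hypersurface in
terms of the degrees of its gradient map. The graph of this map is obtained
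from the zeros of one section of a bundle of logarithmic forms on a
resolution. A dimension count shows that the zeros on the boundary do not
contribute.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
This note concerns the main theorem of \cite{Alu03}, which computes the
push-forward to $\Pbb^n$ of the {\em Chern-Schwartz-MacPherson\/} class of a
hypersurface $X=\{F=0\}$ from the projective degrees $g_0,\dots,g_n$ of the
gradient map of $F$. We prove it in its original generality: $X$ may be
singular, reducible or nonreduced, over any field of characteristic~$0$.

Let $D$ be the boundary of a log resolution of $X$. Each linear form $\ell$
gives a section
$$\omega_\ell=d\ell-\frac{\ell}{\deg F}\,\frac{dF}{F}$$
of $\Omega^1(\log D)\otimes\cO(1)$. Away from $D$, this section vanishes at a
point exactly when $\ell$ is proportional to the gradient of $F$ there. On
$D$, its vanishing forces the hyperplane $\ell=0$ to satisfy a tangency
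condition, and there are too few tangent hyperplanes to matter. So the $g_j$
are the degrees of the Chern classes of this bundle, and the formula follows
by removing the twist.

\subsection{}
Two routes to the theorem are available in the literature. The first, taken
in \cite{Alu03}, goes through the formula of \cite{Alu99a} involving the Segre
class of the singularity subscheme. That formula is proved in \cite{Alu99a} by
tracking its behavior under blow-ups, and in \cite{PP01} from a description of
the characteristic cycle of $X$; the recent \cite{Alu26} builds on the latter.

The second route interprets each $g_j$ through Euler characteristics of
general linear sections. This was done by Dimca and Papadima \cite{DP03} and
Huh \cite{Huh12} using Morse theory, and by Fassarella, Pereira and Medeiros
\cite{FP07,FM12} using Gauss maps of foliations. It requires comparing the
gradient map of $X$ with those of its linear sections, and then recovering the
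class from the Euler characteristics of these sections, as in \cite{Alu13}.

The proof given here uses no Segre classes, characteristic cycles, Morse
theory or general linear sections, and it treats all the $g_j$ at once. Its
inputs are the defining properties of $\csm$, the existence of a log
resolution, generic smoothness, and basic facts on Chern classes from
Chapters~1--3 of \cite{Ful84}.

\subsection{}
The closest earlier work is \cite{FP07} and \cite[Proposition~4.1]{FM12}.
There $g_n$ is found by counting the zeros of $d\log(F/\ell^{\deg F})$, for one
general $\ell$, on a resolution of $X\cup\{\ell=0\}$; residues exclude zeros on
the boundary, as in \cite{CHKS06}. Our $\omega_\ell$ is that form multiplied by
$-\ell/\deg F$. Letting a logarithmic form vary, and reading a Chern class off
its universal zero locus, is the method of Huh \cite{Huh13} for very affine
varieties. His formula for the whole class assumes a genericity condition at
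infinity; for the general very affine case see \cite{MRWW24}, which relies on
results from the theory of $D$-modules.

What we add is that, for the forms $\omega_\ell$, the zeros on the boundary
need be neither avoided nor computed, because they vanish under push-forward.
The tangency argument showing this is a standard one in the study of conormal
varieties (cf.~\cite{Ken90}), and we give it in full.

\subsection{}
In \S\ref{csm} we state the theorem and deduce it from
Proposition~\ref{key}, which is proved in \S\ref{graph}. Two examples are
worked out in \S\ref{examples}.

\section{Chern-Schwartz-MacPherson classes and the gradient map}\label{csm}

\subsection{}
Let $k$ be a field of characteristic~$0$, and let $F\in k[z_0,\dots,z_n]$ be a
nonzero homogeneous polynomial of degree $m\ge1$. We write
$i:X\hookrightarrow\Pbb^n$ for the hypersurface it defines, and $U$ for the
complement of $X$. Classes in $A_*\Pbb^n=\Zbb[H]/(H^{n+1})$ are polynomials in
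the hyperplane class $H$; evident pull-backs are omitted. The classes we
compare are unchanged by extending $k$, so we take $k$ algebraically closed.

\subsection{}
MacPherson's theorem (\cite{Mac74}; \cite{Ken90} over $k$) assigns to each
constructible function $\varphi$ on a projective variety $Y$ a class
$\csm(\varphi)\in A_*Y$. The assignment is additive, commutes with proper
push-forward, and satisfies $\csm(\one_Y)=c(TY)\cap[Y]$ for nonsingular~$Y$.
Here functions are pushed forward by taking Euler characteristics of fibers.
By definition $\csm(X)=\csm(\one_X)$, so that
\begin{equation}\label{compl}
i_*\csm(X)=(1+H)^{n+1}-\csm(\one_U)\quad.
\end{equation}

\subsection{}\label{resol}
By Hironaka's theorem \cite{Hir64}, there are a nonsingular projective variety
$W$ and a morphism $\pi:W\to\Pbb^n$, an isomorphism over $U$, such that
$D=\pi^{-1}(X)_{\text{red}}$ is a divisor with simple normal crossings. Let
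$D_1,\dots,D_r$ be its components, and identify $W\smallsetminus D$ with $U$.
The sheaf $\Omega^1_W(\log D)$ is locally free of rank $n$, and
\begin{equation}\label{log}
\csm(\one_U)=\pi_*\left(c(\Omega^1_W(\log D)^\vee)\cap[W]\right)\quad.
\end{equation}
This is well known \cite{Alu99b}; we include the proof. The intersections
$D_I=\bigcap_{t\in I}D_t$ are nonsingular (with $D_\emptyset=W$), and
$\one_{W\smallsetminus D}=\sum_I(-1)^{|I|}\one_{D_I}$. By adjunction,
$$\csm(\one_{W\smallsetminus D})
=c(TW)\sum_I(-1)^{|I|}\prod_{t\in I}\frac{D_t}{1+D_t}
=\frac{c(TW)}{\prod_t(1+D_t)}\quad.$$
The residue sequence
$0\to\Omega^1_W\to\Omega^1_W(\log D)\to\bigoplus_t\cO_{D_t}\to0$ gives
$c(\Omega^1_W(\log D))=c(\Omega^1_W)/\prod_t(1-D_t)$, so the class above is
$c(\Omega^1_W(\log D)^\vee)$. Applying $\pi_*$ yields \eqref{log}.

\subsection{}
Let $V$ be the space of linear forms in $z_0,\dots,z_n$, and $\Pd^n$ the
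projective space of lines in $V$, with hyperplane class $K$. The {\em gradient
map\/} $\Pbb^n\dashrightarrow\Pd^n$ is
$$p\mapsto[\ell_p]\quad,\qquad
\ell_p=\sum_{t=0}^n\frac{\partial F}{\partial z_t}(p)\,z_t\quad.$$
It is regular on $U$, since $\ell_p(p)=mF(p)$ by Euler's identity. Let
$\Gamma\subset\Pbb^n\times\Pd^n$ be the closure of its graph, and write
\begin{equation}\label{gj}
[\Gamma]=\sum_{j=0}^n g_j\,H^jK^{n-j}\quad.
\end{equation}
Equivalently, $K^j\cdot[\Gamma]$ pushes forward to $g_jH^j$ in $\Pbb^n$, which
is how the $g_j$ are defined in \cite{Alu03}.

\begin{theorem}[{Aluffi, \cite[Theorem~2.1]{Alu03}}]\label{main}
For every hypersurface $X$ as above,
$$i_*\csm(X)=(1+H)^{n+1}-\sum_{j=0}^n g_j\,(-H)^j(1+H)^{n-j}\quad.$$
\end{theorem}

\begin{proof}
Let $\cE=\Omega^1_W(\log D)\otimes\pi^*\cO(1)$. Then
$\Omega^1_W(\log D)^\vee=\cE^\vee\otimes\pi^*\cO(1)$, and the splitting
principle gives
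$$c(\Omega^1_W(\log D)^\vee)=\sum_{j=0}^n(-1)^jc_j(\cE)\,(1+H)^{n-j}\quad.$$
Proposition~\ref{key} below shows that $c_j(\cE)$ pushes forward to $g_jH^j$.
The statement now follows from \eqref{compl}, \eqref{log} and the projection
formula.
\end{proof}

\section{Computing the class of the graph}\label{graph}

\subsection{}
We keep $\pi:W\to\Pbb^n$ as in \S\ref{resol} and
$\cE=\Omega^1_W(\log D)\otimes\pi^*\cO(1)$, and set
$$\rho=\pi\times\mathrm{id}:W\times\Pd^n\to\Pbb^n\times\Pd^n\quad.$$

\begin{prop}\label{key}
For $0\le j\le n$, we have $\pi_*(c_j(\cE)\cap[W])=g_jH^j$.
\end{prop}

The proof occupies the rest of this section.

\subsection{The section}
Let $\ell\in V$. Over a chart $\{z\ne0\}$, where $z\in V$, consider the
functions $\lambda=\ell/z$ and $f=F/z^m$, pulled back to $W$. Put
\begin{equation}\label{omega}
\omega_\ell=\left(d\lambda-\frac{\lambda}{m}\,\frac{df}{f}\right)\otimes z
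\quad.
\end{equation}
The form in parentheses is logarithmic along $D$, since $f$ is locally a unit
times a monomial in equations of the $D_t$. Replacing $z$ by $z/v$ replaces
$(\lambda,f)$ by $(v\lambda,v^mf)$, which multiplies this form by $v$. Hence
$\omega_\ell$ is a global section of $\cE$, depending linearly on $\ell$.

On $W\times\Pd^n$, the composition $\cO_{\Pd^n}(-1)\to V\otimes\cO\to\cE$ is a
section $\sigma$ of the rank~$n$ bundle $\cE\otimes\cO_{\Pd^n}(1)$. It vanishes
at $(w,[\ell])$ exactly when $\omega_\ell(w)=0$ in the fiber of $\cE$ at $w$.

\subsection{Zeros over $U$}\label{inside}
{\em The zero scheme of $\sigma$ in $U\times\Pd^n$ is the graph $\Gamma^\circ$
of the gradient map on $U$, with its reduced structure.}

Let $p\in U$. If $\ell(p)=0$, then $\omega_\ell(p)=d\lambda(p)\otimes z$, and
these differentials fill the cotangent space at $p$. So $V\otimes\cO\to\cE$ is
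surjective over $U$. Its kernel is therefore a line subbundle, and the zero
scheme of $\sigma$ over $U$ is the projectivization of this subbundle. To
identify it, say $p=(1:p_1:\dots:p_n)$, and take $z=z_0$ and $\ell=\ell_p$.
Then $d\lambda(p)=df(p)$, and $\lambda(p)=mf(p)$ by Euler's identity. Thus
$\omega_{\ell_p}(p)=0$, and $\ell_p$ spans the kernel at~$p$.

\subsection{Zeros over $D$}\label{boundary}
{\em The set $Z$ of zeros of $\sigma$ in $D\times\Pd^n$ satisfies
$\dim\rho(Z)\le n-1$.}

Partition $D$ into finitely many nonsingular locally closed strata, according
to which components $D_t$ pass through a point. Let $(w,[\ell])\in Z$, and let
$\Sigma$ be the stratum containing $w$. Choose local parameters $x_1,\dots,x_n$
at $w$ such that
$$f=u\,x_1^{a_1}\cdots x_s^{a_s}\quad,$$
with $u$ a unit, $s\ge1$, and all $a_t>0$. Near $w$, the stratum $\Sigma$ is
$\{x_1=\dots=x_s=0\}$, and $\Omega^1_W(\log D)$ has the basis
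$dx_1/x_1,\dots,dx_s/x_s$, $dx_{s+1},\dots,dx_n$. The coefficient of $dx_1/x_1$
in \eqref{omega} takes the value $-a_1\lambda(w)/m$ at $w$, so $\lambda(w)=0$.
Given this, the coefficient of $dx_t$ for $t>s$ takes the value
$(\partial\lambda/\partial x_t)(w)$, which must vanish as well. That is,
\begin{equation}\label{tangent}
\lambda(w)=0\qquad\text{and}\qquad d\lambda|_{T_w\Sigma}=0\quad.
\end{equation}

Now let $C$ be an irreducible component of $Z$, and $B\subset X$ its image in
$\Pbb^n$. Choose a dense open subset $C^\circ\subset C$ which lies over a single
stratum $\Sigma$ and maps smoothly to the nonsingular locus $B^\circ$ of $B$;
this is possible by generic smoothness \cite[Lemma~III.10.5]{Har77}. Let
$(w,[\ell])\in C^\circ$ and $p=\pi(w)$. The map $C^\circ\to\Pbb^n$ factors
through $\Sigma$, and its differential has image $T_pB$. Hence
$T_pB\subset d\pi(T_w\Sigma)$. By \eqref{tangent}, the hyperplane $\ell=0$
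passes through $p$ and is tangent to $B$ there.

The pairs $(p,[\ell])$ with this property form a $\Pbb^{n-1-\dim B}$-bundle over
$B^\circ$, which has dimension $n-1$. As this bundle contains $\rho(C^\circ)$,
we get $\dim\rho(C)\le n-1$.

\subsection{Pushing forward}
By \S\ref{inside}, on the complement of $Z$ in $W\times\Pd^n$ the zero scheme
of $\sigma$ is $\Gamma^\circ$, which is nonsingular of codimension $n$. So
$[\Gamma^\circ]$ is the top Chern class of $\cE\otimes\cO_{\Pd^n}(1)$ on this
open set \cite[Example~3.2.16]{Ful84}. A class which restricts to zero on the
complement of $Z$ comes from $Z$ \cite[Proposition~1.8]{Ful84}. Therefore, in
$A_n(W\times\Pd^n)$,
$$\sum_{j=0}^nc_j(\cE)\,K^{n-j}=c_n(\cE\otimes\cO_{\Pd^n}(1))
=[\,\overline{\Gamma^\circ}\,]+\alpha\quad,$$
where $\alpha$ is an $n$-dimensional cycle supported on $Z$. Now $\rho$ maps
$\overline{\Gamma^\circ}$ birationally onto $\Gamma$, and $\rho_*\alpha=0$ by
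\S\ref{boundary}. Hence
$$\sum_{j=0}^n\pi_*(c_j(\cE)\cap[W])\,K^{n-j}=[\Gamma]\quad.$$
Comparing with \eqref{gj} proves Proposition~\ref{key}, and with it
Theorem~\ref{main}.\qed

\section{Examples}\label{examples}

\begin{example}[Multiple hyperplanes]
Let $F=z_0^{a_0}\cdots z_n^{a_n}$, with all $a_t>0$. We may take $W=\Pbb^n$.
The bundle $\Omega^1_W(\log D)$ is trivial, so $\cE=\cO(1)^{\oplus n}$, and
Proposition~\ref{key} gives $g_j=\binom nj$ for all choices of exponents. These
are the degrees of the standard Cremona transformation, and
Theorem~\ref{main} reads $i_*\csm(X)=(1+H)^{n+1}-1$.
\end{example}

\begin{example}[A nonzero boundary term]
Let $F=xy(x+y)$ in $\Pbb^2$. Take for $W$ the blow-up of the triple point $o$,
with exceptional curve $E$. The residue sequence gives $c_1(\cE)=2H-E$ and
$c_2(\cE)=0$, so
$$c_2(\cE\otimes\cO_{\Pd^2}(1))=K^2+(2H-E)K\quad.$$
The gradient map lifts to a morphism on $W$, given by sections of
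$\cO(2H-2E)$. Its image is a line, and its graph has class $K^2+(2H-2E)K$. The
difference is $\alpha=EK$. This is the class of the component
$E\times\{[\ell]:\ell(o)=0\}$ of $Z$, a surface which $\rho$ contracts to a
line. Thus $(g_0,g_1,g_2)=(1,2,0)$ and
$$i_*\csm(X)=(1+H)^3-(1+H)^2+2H(1+H)=3H+4H^2\quad,$$
in agreement with the machine computation in \cite[\S4]{Alu03}.
\end{example}

\begin{thebibliography}{MRWW24}

\bibitem[Alu99a]{Alu99a}
P.~Aluffi, {\em Chern classes for singular hypersurfaces}, Trans. Amer. Math.
Soc. {\bf 351} (1999), 3989--4026.

\bibitem[Alu99b]{Alu99b}
P.~Aluffi, {\em Differential forms with logarithmic poles and
Chern-Schwartz-MacPherson classes of singular varieties}, C. R. Acad. Sci.
Paris S\'er. I Math. {\bf 329} (1999), 619--624.

\bibitem[Alu03]{Alu03}
P.~Aluffi, {\em Computing characteristic classes of projective schemes},
J. Symbolic Comput. {\bf 35} (2003), 3--19.

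\bibitem[Alu13]{Alu13}
P.~Aluffi, {\em Euler characteristics of general linear sections and
polynomial Chern classes}, Rend. Circ. Mat. Palermo {\bf 62} (2013), 3--26.

\bibitem[Alu26]{Alu26}
P.~Aluffi, {\em The characteristic cycle of an embedded scheme},
arXiv:2612.49774.

\bibitem[CHKS06]{CHKS06}
F.~Catanese, S.~Ho\c{s}ten, A.~Khetan and B.~Sturmfels, {\em The maximum
likelihood degree}, Amer. J. Math. {\bf 128} (2006), 671--697.

\bibitem[DP03]{DP03}
A.~Dimca and S.~Papadima, {\em Hypersurface complements, Milnor fibers and
higher homotopy groups of arrangements}, Ann. of Math. {\bf 158} (2003),
473--507.

\bibitem[FM12]{FM12}
T.~Fassarella and N.~Medeiros, {\em On the polar degree of projective
hypersurfaces}, J. London Math. Soc. {\bf 86} (2012), 259--271.

\bibitem[FP07]{FP07}
T.~Fassarella and J.~V.~Pereira, {\em On the degree of polar transformations.
An approach through logarithmic foliations}, Selecta Math. {\bf 13} (2007),
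239--252.

\bibitem[Ful84]{Ful84}
W.~Fulton, {\em Intersection theory}, Springer, 1984.

\bibitem[Har77]{Har77}
R.~Hartshorne, {\em Algebraic geometry}, Springer, 1977.

\bibitem[Hir64]{Hir64}
H.~Hironaka, {\em Resolution of singularities of an algebraic variety over a
field of characteristic zero. I, II}, Ann. of Math. {\bf 79} (1964), 109--326.

\bibitem[Huh12]{Huh12}
J.~Huh, {\em Milnor numbers of projective hypersurfaces and the chromatic
polynomial of graphs}, J. Amer. Math. Soc. {\bf 25} (2012), 907--927.

\bibitem[Huh13]{Huh13}
J.~Huh, {\em The maximum likelihood degree of a very affine variety},
Compos. Math. {\bf 149} (2013), 1245--1266.

\bibitem[Ken90]{Ken90}
G.~Kennedy, {\em MacPherson's Chern classes of singular algebraic varieties},
Comm. Algebra {\bf 18} (1990), 2821--2839.

\bibitem[Mac74]{Mac74}
R.~D.~MacPherson, {\em Chern classes for singular algebraic varieties},
Ann. of Math. {\bf 100} (1974), 423--432.

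\bibitem[MRWW24]{MRWW24}
L.~G.~Maxim, J.~I.~Rodriguez, B.~Wang and L.~Wu, {\em Logarithmic cotangent
bundles, Chern-Mather classes, and the Huh-Sturmfels involution conjecture},
Comm. Pure Appl. Math. {\bf 77} (2024); arXiv:2202.00554.

\bibitem[PP01]{PP01}
A.~Parusi\'nski and P.~Pragacz, {\em Characteristic classes of hypersurfaces
and characteristic cycles}, J. Algebraic Geom. {\bf 10} (2001), 63--79.

\end{thebibliography}

\end{document}
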